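\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\def\re{\mathbb{R}}
\def\co{\mathbb{C}}
\def\ze{\mathbb{Z}}
\def\LL{\mathbb{L}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\cU{\mathcal{U}}
\def\ep{\varepsilon}
\def\bq{\mathbf{q}}
\def\bp{\mathbf{p}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Irrational Hall Conductance]{Irrational Hall Conductance\\ in Gapped Lattice Systems}
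\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study gapped ground states of lattice fermions and spins with a conserved integer charge,
a bounded number of states per site, and exponentially decaying interactions.
We ask whether the gap forces the Hall conductance to be rational when the system
is not strictly two-dimensional, and we prove that it does not.
In four dimensions, and in each higher even dimension, every real number is the Hall conductance
of such a state. Every real number also occurs as the ordinary Hall conductance of a charged plane
on a neutral gapped three-dimensional substrate.
The proof turns the twisted phases of a Chern insulator into quantum variables of infinite precision,
whose digits are stored in finite spins.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Hall conductance of a gapped many-body system is expected to be a rational multiple of $e^2/h$.
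For independent electrons in a periodic potential it is a Chern number \cite{TKNN}.
Niu, Thouless and Wu \cite{NTW} included interactions by twisting the boundary conditions,
and found the value $p/q$ for the average over the twists when the ground state is $q$-fold degenerate.
Hastings and Michalakis \cite{HM} removed the average for a unique ground state.
Degenerate ground states were treated by Koma \cite{Koma} and by Bachmann, Bols, De Roeck and Fraas \cite{BBDF}.
On the infinite plane, Kapustin and Sopenko \cite{KS1} proved integrality for invertible states, and
Bachmann, Corbelli, Fraas and Ogata \cite{BCFO} proved rationality when there are finitely many types of anyons.
(For recent work on the plane, see also \cite{BSSW,Frac}.)
In each of the interacting theorems just described, the denominator comes from a hypothesis made in addition to
the gap in the bulk.

There is a Hall effect in every even dimension $2n$ \cite{ZH,QHZ}, and the four-dimensional one
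has been probed with cold atoms \cite{Lohse}. For a band insulator its coefficient is the $n$-th Chern number.
Kapustin and Sopenko \cite{KS2} defined this coefficient for an arbitrary gapped ground state,
as one of a series of real-valued invariants of gapped phases.
Artymowicz, Kapustin and Sopenko \cite{AKS} asked whether these invariants are quantized,
and proved it for two of them, for invertible states in one and two dimensions.
For general gapped states, fractions certainly occur, and the question is whether anything else does.
To our knowledge, it has been open for every $n\ge2$ whether the gap forces the Hall conductance to be rational.
The same question arises for $n=1$ if the charged plane touches a neutral gapped medium.

We answer both questions in the negative, and determine the set of possible values: it is all of $\re$.

One step of our proof resembles the mechanism behind Koma's argument \cite{Koma}.
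A twist of the hopping phases which carries no magnetic field can be moved by a gauge transformation,
so that the local excitations and the local Hall response do not feel it.
Koma uses this for two classical angles. We use it for a field of quantum angles.
A Chern insulator coupled to this field keeps its gap and its local response,
while its fermions acquire an electric charge $\chi$ which we can prescribe.
The conductance is then multiplied by $\chi^{n+1}$.
For rational $\chi$, this is the strategy of the soluble models of Levin, Burnell, Koch-Janusz and Stern \cite{LBKS}.

An irrational $\chi$ requires angles with infinitely many digits, and two difficulties appear.
First, a carry can run through arbitrarily many digits, which threatens locality and the gap.
We avoid this by superposing redundant expansions with smooth weights.
Second, the digits of all the angles must fit into the lattice.
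In four dimensions we put the $j$-th digits on a grid of planes whose spacing is of order $j$,
and there is room because $\sum_j j^{-2}$ converges.

Irrational charges and statistics were predicted for infinite stacks of Hall layers in \cite{QJM,NPS},
and studied through Chern--Simons theories with infinitely many components in \cite{MSC}.
Our result for a plane on a substrate is a rigorous counterpart of that picture, with finite spins.
The particles of those theories cannot leave their layers, and the stacking direction
supplies the digits. For the four-dimensional conductance we need particles which move in all directions,
so that no direction is left over.
We also borrow the use of expansiveness and homoclinic points from algebraic dynamics \cite{LS}, and
the sums over lifts of an angle from \cite{Villain,GKP}.
The geometry was suggested by the H-tree layout \cite{MR} and by codes made of two-dimensional sheets \cite{WB}.

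The results are stated in Sec.~\ref{sec:Model}, and the conductance is defined in Sec.~\ref{sec:Hall}.
Section~\ref{sec:Stack} places the digits in space. In Sec.~\ref{sec:Twist} we couple the fermions
to the quantum angles and prove the gap. Section~\ref{sec:Finite} passes to finite spins,
and Sec.~\ref{sec:Charge} introduces the charge. The conductance is computed in Sec.~\ref{sec:proofmain}.
Appendix~\ref{app:count} contains a counting argument, and Appendix~\ref{app:indep} checks that
the conductance is well defined in our setting.

\section{Gapped Systems with a Conserved Charge}
\label{sec:Model}

Each site of $\ze^d$ carries finitely many fermion modes and spins, and the dimension of
its Hilbert space is bounded uniformly in the site.
We write $\cA$ for the quasi-local algebra and $\tr$ for its tracial state.
A family of observables $Y_i$, attached to sites $x_i$, is called \emph{localized} if there are
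$C,\kappa>0$ such that $\Vert Y_i\Vert\le C$ and, for all $r\ge0$, the observable $Y_i$ lies within $Ce^{-\kappa r}$ of
one supported in the ball of radius $r$ around $x_i$.
A Hamiltonian is a formal sum $H=\sum_xH_x$ over a localized family of even Hermitian observables.

The charge lives on the sublattice
\[
\LL:=\ze^{2n}\times\{0\}\subset\ze^d,\qquad 2\le 2n\le d.
\]
For $x\in\LL$ we are given an even Hermitian observable $Q_x$ at the site $x$, with integer spectrum
and uniformly bounded norm. Let $\gamma_s$ be conjugation by $\prod_xe^{isQ_x}$.

\begin{defn}
\label{def:gap}
A \emph{gapped system} consists of charges $Q_x$, a Hamiltonian $H$ and an even state $\psi$ on $\cA$, such that
$\gamma_s(H_x)=H_x$, $\psi\circ\gamma_s=\psi$, and
\begin{equation}
\label{gap}
\psi(A^*[H,A])\ge\Delta\bigl(\psi(A^*A)-|\psi(A)|^2\bigr)
\end{equation}
for some $\Delta>0$ and all local observables $A$.
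\end{defn}

Condition (\ref{gap}) is the usual one \cite{AKS,BTW}. It says that the Hamiltonian in the GNS representation
has a unique ground-state vector and a gap of at least $\Delta$.
A gapped system has a Hall conductance $\sigma_n\in\re$, defined in (\ref{sigma}) below.
For a band insulator it is the $n$-th Chern number, and $\sigma_1$ is the Kubo conductance in units of $e^2/h$.

\begin{thm}
\label{thm:main}
Let $d=2n\ge4$. For every $\sigma\in\re$ there is a gapped system on $\ze^d$ with $\sigma_n=\sigma$.
\end{thm}

\begin{thm}
\label{thm:film}
Let $d=3$ and $n=1$, so that all the degrees of freedom outside one plane are neutral.
For every $\sigma\in\re$ there is a gapped system with $\sigma_1=\sigma$.
\end{thm}

\begin{rem}
Our interactions decay exponentially but are not of finite range, and the systems of Theorem~\ref{thm:main}
are not translation invariant. We do not know whether either feature can be removed.
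The construction needs infinitely many layers, so it gives no counterexample for $d=2$.
\end{rem}

\section{Local Charges and the Hall Conductance}
\label{sec:Hall}

\subsection{Many particles}
We recall the definition of \cite{KS2}. Let $\ep_x$, $x\in\LL$, be anticommuting symbols, and order $\LL$ lexicographically.
A \emph{chain} of degree $k\ge1$ is a formal sum
\[
f=\sum_{x_1<\cdots<x_k}f_{x_1\ldots x_k}\,\ep_{x_1}\cdots\ep_{x_k}
\]
with even anti-Hermitian coefficients in $\cA$. For every $p$ we require that $f_{x_1\ldots x_k}$ has
norm at most $C_p(1+{\rm diam}\{x_i\})^{-p}$, and that for all $r$ it lies within $C_p(1+r)^{-p}$ of an observable supported in
the ball of radius $r$ around $x_1$. Put
\[
[A\ep_I,B\ep_J]:=[A,B]\,\ep_I\ep_J,\qquad \partial:=\sum_x\frac{\partial}{\partial\ep_x},
\]
where $\ep_I,\ep_J$ are monomials. For $k=1$, $\partial f$ means the derivation $\sum_x[f_x,\cdot\,]$.
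Chains and such derivations form a differential graded Lie algebra.
A chain is \emph{invariant} if $\gamma_s$ fixes its coefficients. It \emph{preserves} $\psi$ if each
coefficient $Y$ satisfies $\psi([Y,A])=0$ for all $A\in\cA$. This holds if the GNS vector is an eigenvector of $Y$.

Let $\bq^0:=i\sum_xQ_x\ep_x$. A \emph{solution} is a sum $\bq=q_0+\cdots+q_n$ of invariant chains,
with $q_l$ of degree $2l+1$, such that
\begin{equation}
\label{MC}
\partial\bq+\tfrac12[\bq,\bq]=\partial\bq^0\qquad\text{in degrees}\ \le 2n.
\end{equation}
Since the $Q_x$ commute, $\bq^0$ is a solution.

Let $\theta^{(\mu)}(x)$ be the step function which is $1$ for $x^{(\mu)}\ge0$ and $0$ otherwise.
For a chain $f$ of degree $2n+1$, define $\langle f\rangle\in\cA$ by the substitution
\begin{equation}
\label{pairing}
\ep_{x_0}\cdots\ep_{x_{2n}}\longmapsto
\frac1{(2n)!}\det\bigl(\theta^{(\mu)}(x_k)-\theta^{(\mu)}(x_{k-1})\bigr)_{\mu,k=1}^{2n}.
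\end{equation}
The sum converges absolutely, because the determinant vanishes unless the points straddle
all the coordinate hyperplanes of $\LL$. The right-hand side is the signed volume of a simplex in $\re^{2n}$.
The signed volumes of the faces of a $(2n+1)$-simplex mapped to $\re^{2n}$ add up to zero, so
$\langle\partial g\rangle=0$. The Hall conductance is
\begin{equation}
\label{sigma}
\sigma_n:=-i\,(n+1)!\,(2\pi)^n\,(\psi-\tr)\bigl(\langle q_n\rangle\bigr),
\end{equation}
where $\bq$ is a solution which preserves $\psi$.

\begin{prop}
\label{prop:indep}
For a gapped system such a solution exists, and $\sigma_n$ does not depend on it.
The number $\sigma_1/(2\pi)$ is given by the Kubo formula (\ref{Kubo}).
\end{prop}

For spins and $d=2n$ this is due to Kapustin and Sopenko \cite{KS2}.\footnote{They pair chains with a partition into cones.
Step functions are used in \cite{KSp}. See Remark~\ref{rem:convention}.}
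Appendix~\ref{app:indep} gives their argument in the generality needed here.

An invariant chain $K$ of even degree acts by
\begin{equation}
\label{action}
K\cdot\bq:=e^{\ad K}\bq-\frac{e^{\ad K}-1}{\ad K}\,\partial K,
\end{equation}
where terms of degree above $2n+1$ are dropped. This is the usual gauge action, under which the left-hand side
of (\ref{MC}) is transformed by $e^{\ad K}$. Invariance of $K$ means $[K,\partial\bq^0]=0$, so
$K\cdot\bq$ is again a solution. It differs from $\bq$ by commutators and by $\partial K$. Therefore
\begin{equation}
\label{notrace}
\tr\langle q_n\rangle=0\quad\text{whenever}\quad \bq=K_r\cdot(\cdots(K_0\cdot\bq^0)).
\end{equation}

\subsection{A single particle}
Let $P$ be a translation-invariant projection on $\ell^2(\LL;\co^{n_0})$ with exponentially decaying kernel $P(x,y)$,
and write $P^\perp=1-P$. With the position operators $X^{(\mu)}$ and the projection $1_x$ onto the site $x$, its Chern number is
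\[
\Ch_n(P):=\frac{(-2\pi i)^n}{n!}\sum_{\lambda\in S_{2n}}\sgn\lambda\;
\Tr\Bigl(1_0\,[X^{(\lambda_1)},P]\cdots[X^{(\lambda_{2n})},P]\,P\Bigr).
\]
The lattice Dirac Hamiltonians provide such projections with $\Ch_n(P)=1$ and with $\Ch_n(P)=-1$, for every $n$
\cite[Chap.~2]{PSB}.

A \emph{one-particle chain} has anti-Hermitian operators on $\ell^2(\LL;\co^{n_0})$ as coefficients.
Their kernels $f_{x_1\ldots x_k}(y,y')$ must decay faster than any power of the diameter of
$\{x_1,\ldots,x_k,y,y'\}$, uniformly. The bracket, $\partial$ and (\ref{action}) are defined as before,
with bounded operators in degree zero. Put $\xi_0:=\sum_x1_x\ep_x$, and note that $\xi_0^2=0$.

\begin{lem}
\label{lem:free}
For $\chi\in\re$ there are one-particle chains $k_1,\ldots,k_{n+1}$ of even degrees such that all the coefficients of
$\bp:=k_{n+1}\cdot(\cdots(k_1\cdot i\chi\xi_0))$ commute with $P$, and
\begin{equation}
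\label{freevalue}
-i\,(n+1)!\,(2\pi)^n\Tr\bigl(P\langle p_n\rangle\bigr)=\chi^{n+1}\Ch_n(P).
\end{equation}
\end{lem}

\begin{proof}
Put $\xi=P\xi_0P$, $\tilde\xi=P^\perp\xi_0P^\perp$, and
\[
p_l:=\alpha_l\bigl(\xi^{2l+1}+\tilde\xi^{2l+1}\bigr),\qquad
\alpha_l:=(-1)^l(i\chi)^{l+1}\frac{(2l)!}{l!\,(l+1)!}.
\]
The coefficients commute with $P$. They are anti-Hermitian, since reversing $2l+1$ symbols gives the sign $(-1)^l$.
We have $\partial\xi=P$ and $\partial\xi^{2l+1}=\xi^{2l}$ for $l\ge1$, similarly for $\tilde\xi$, and $\xi\tilde\xi=\tilde\xi\xi=0$.
The recursion of the Catalan numbers reads $\alpha_l+\sum_{a+b=l-1}\alpha_a\alpha_b=0$.
Thus $\bp=\sum_lp_l$ satisfies $\partial\bp+\frac12[\bp,\bp]=i\chi$, and so does $i\chi\xi_0$.

The map $hf:=\frac12\sum_y\ep_y(1_yf+f1_y)$ obeys $\partial h+h\partial=1$.
Suppose that $\bp'$ satisfies the same equation and agrees with $\bp$ below degree $2l+1$.
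Then $\partial(p_l'-p_l)=0$, and with $k_{l+1}:=h(p'_l-p_l)$ the chain $k_{l+1}\cdot\bp'$ agrees with $\bp$
up to degree $2l+1$. Starting from $i\chi\xi_0$, this constructs the $k_l$.

The number $\Tr\langle\xi^{2n+1}\rangle$ is the sum over $x_0,\ldots,x_{2n}$ of
\[
\Tr_{\co^{n_0}}\bigl(P(x_0,x_1)P(x_1,x_2)\cdots P(x_{2n},x_0)\bigr)
\]
times the right-hand side of (\ref{pairing}). Sum first over common translations of the points.
The $\mu$-th row of the determinant depends only on the $\mu$-th component of the translation,
and its entries sum to $x_k^{(\mu)}-x_{k-1}^{(\mu)}$. Expanding the determinant, we obtain
\[
\Tr\langle\xi^{2n+1}\rangle=\frac{n!}{(2n)!\,(-2\pi i)^n}\Ch_n(P).
\]
Since $\Tr(P\langle p_n\rangle)=\alpha_n\Tr\langle\xi^{2n+1}\rangle$, this gives (\ref{freevalue}).
\end{proof}

Second quantization of $\bp$, with $\chi=1$, shows that $\sigma_n=\Ch_n(P)$ for the filled band.
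The trace in the proof is a form of Kitaev's real-space formula \cite{Kitaev,LT}.

\section{Stacks of Grids}
\label{sec:Stack}

Given subsets $S^1,\ldots,S^d$ of $\ze$, call the coordinate $x^{(\mu)}$ \emph{marked} if it lies in $S^\mu$.
The associated \emph{grid} is the union of those two-dimensional coordinate planes whose $d-2$ fixed coordinates are all marked.
We view it as a complex of vertices, oriented edges and oriented unit squares.
We allow only two kinds of grids: single planes, and grids for which each $S^\mu$ is unbounded above and below.
A grid of the second kind is the subdivided $2$-skeleton of a tiling of $\re^d$ by boxes.
Thus all our grids are connected and simply connected.

We write $\nabla$ for the coboundary operator, $\nabla^T$ for its transpose, and $1_c$ for the indicator function of a cell $c$.
For an edge $e$ from $e^-$ to $e^+$, one has $(\nabla\eta)_e=\eta_{e^+}-\eta_{e^-}$.
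Distances between cells are always measured in $\ze^d$.

\begin{defn}
A \emph{stack with parameter} $\chi\in\re$ consists of a disjoint union $\Sigma$ of countably many grids,
a matrix $M$ and a function $t$ with the following properties.
\begin{itemize}
\item[(S1)] The number of grids through a site of $\ze^d$ is bounded. One grid, $\Sigma_0$, consists of all the vertices,
edges and squares of $\LL$.
\item[(S2)] $M$ acts separately on functions of the vertices, the edges and the squares of $\Sigma$, and $M\nabla=\nabla M$.
It has finite range and bounded integer entries. It has a two-sided inverse with
$|M^{-1}(c,c')|\le Ce^{-\kappa\dist(c,c')}$.
\item[(S3)] $t$ is a bounded integer function of the vertices. It is constant on each grid, and zero on the grids not contained in $\LL$.
On $\Sigma_0$ one has $M^{-1}t=\chi$.
\end{itemize}
\end{defn}

\begin{prop}
\label{prop:stack}
In the situations of Theorems~\ref{thm:main} and \ref{thm:film}, there is a stack for every $\chi\in\re$.
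\end{prop}

The case $d=2n$ rests on the next lemma, which is proved in Appendix~\ref{app:count}.

\begin{lem}
\label{lem:count}
Let $d\ge4$. There are sets $S_j^\mu\subset\ze$, for $j\ge0$ and $1\le\mu\le d$, unbounded above and below, and a constant $R$
with these properties: $S_0^\mu=\ze$; every point of $S_j^\mu$ is within distance $R$ of $S^\mu_{j+1}$;
and the number of the associated grids $\Sigma_j$ through a site is bounded.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:stack}]
Let $d=3$ and $n=1$. For $j\ge0$ take two copies $\Sigma_j,\Sigma_j'$ of the plane $x^{(3)}=j$.
Expand $\chi=\sum_{j\ge0}s_j4^{-j-1}$ with $s_0\in\ze$ and $s_j\in\{0,1,2,3\}$ for $j\ge1$.
For a function $z$ with restrictions $z_j,z_j'$, define, cell by cell,
\[
(Mz)'_j=2z'_j-z'_{j-1},\qquad (Mz)_j=2z_j-z_{j+1}-s_jz_j',
\]
where $z'_{-1}=0$. This matrix is block triangular, and its diagonal blocks are inverted by geometric series.
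Hence (S2) holds. Let $t$ be $1$ on $\Sigma'_0$ and $0$ elsewhere.
Then $M^{-1}t$ equals $2^{-j-1}$ on $\Sigma'_j$, and $\sum_js_j4^{-j-1}=\chi$ on $\Sigma_0$.

Now let $d=2n\ge4$, and take the grids of Lemma~\ref{lem:count}.
Let $\varphi^\mu_j:\ze\to\ze$ send each point of $S_j^\mu$ to a nearest point of $S^\mu_{j+1}$ and fix the other points.
Send the edge from $x$ to $x+1$ to the oriented path from $\varphi^\mu_j(x)$ to $\varphi^\mu_j(x+1)$.
The tensor product of these maps over $\mu$ commutes with the boundary operator.
It sends a cell of $\Sigma_j$ to a signed sum of boundedly many nearby cells of $\Sigma_{j+1}$,
because marked coordinates remain marked.
Let $\Xi$ be the resulting pullback of functions from $\Sigma_{j+1}$ to $\Sigma_j$, for all $j$ together.
It commutes with $\nabla$, and has finite range and bounded integer entries.

Choose an integer $b$ which is at least twice the $\ell^1$ norm of every row and column of $\Xi$, and put $M:=b-\Xi$.
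The series $M^{-1}=\sum_kb^{-k-1}\Xi^k$ gives (S2).
Let $\chi_0=\chi$, and let $t_j$ and $\chi_{j+1}$ be the integer and fractional parts of $b\chi_j$.
Then $M$ maps the bounded function equal to $\chi_j$ on $\Sigma_j$ to the function $t$ equal to $t_j$ on $\Sigma_j$.
This is (S3).
\end{proof}

From now on we fix any stack. Let $m\ge2$ bound the $\ell^1$ norms of the rows and columns of $M$.
For $p=0,1$, let $L^p$ be the set of functions $M^{-1}a$, where $a$ is a finitely supported integer function of the $p$-cells.
Its elements decay exponentially, and it contains all finitely supported integer functions.
Let $\cU^p$ be the countable abelian group obtained by reducing $L^p$ modulo $1$.

\begin{lem}
\label{lem:algebra}
\begin{itemize}
\item[(i)] Let $w$ be a bounded real function such that $Mw$ or $M^Tw$ is integer valued.
Then either $w$ is integer valued, or $|e^{2\pi iw_c}-1|\ge2/m$ for some cell $c$.
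\item[(ii)] The map $\nabla:\cU^0\to\cU^1$ is injective, and its range is $\{\zeta:\nabla\zeta\equiv0\}$.
Here and below, $\equiv$ is equality modulo $1$.
\item[(iii)] Let $k$ be a finitely supported integer function of the edges, and suppose that $(M^T)^{-1}\nabla^Tk$ is integer valued.
Then $k=M^Tk'+\nabla^Tk''$ with finitely supported integer functions $k',k''$.
\end{itemize}
\end{lem}

\begin{proof}
(i) If the second alternative fails, $w$ differs from an integer function by some $w'$ with $\Vert w'\Vert_\infty\le1/(2m)$.
Then $Mw'$, or $M^Tw'$, is integer valued and bounded by $1/2$. It vanishes, and so does $w'$.

(ii) A function which tends to zero at infinity and is constant on each grid vanishes. This gives injectivity.
Let $\nabla\zeta\equiv0$. On each plane of each grid, $\zeta$ has a unique primitive with values in $\re/\ze$ which tends to zero at infinity,
because $\zeta$ decays exponentially. Its value at a vertex $v$ is minus the sum of $\zeta$ along any coordinate ray from $v$ in that plane.
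Thus two planes of a grid which share a line give the same values on it.
The planes of a grid through $v$ are those whose two free directions include all the unmarked coordinates of $v$.
Any two of them share a line through $v$, or each shares one with a third.
Hence the primitives fit together.

Choosing rays which point away from the origin, we see that the primitive has an exponentially decaying real lift $\eta$ on $\Sigma$.
Now $\nabla M\eta\equiv M\zeta\equiv0$, and $M\eta$ decays. So $M\eta$ is integer valued and finitely supported,
that is, $\eta\in L^0$.

(iii) The function $w=(M^T)^{-1}\nabla^Tk$ decays, so it is finitely supported.
If $g$ is the indicator function of the vertices of one grid, then
$\langle w,g\rangle=\langle k,M^{-1}\nabla g\rangle=0$. Since the grids are connected, $w=\nabla^Tk'$.
Then $k-M^Tk'$ is a finite integer cycle, and it is a boundary because the grids are simply connected.
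\end{proof}

\section{Quantizing the Twisted Phases}
\label{sec:Twist}

Fix a projection $P$ as in Sec.~\ref{sec:Hall}. On the vertices of $\Sigma_0$, which we identify with $\LL$,
put fermions $c_x=(c_{x,1},\ldots,c_{x,n_0})$ with number operators $\rho_x=c_x^*c_x$.
For later use we also add a bounded number of auxiliary spins per site, each with a distinguished vector $|0\rangle$.
Let $\mathcal F$ be the GNS space of the state in which the band $P$ is filled, the rest is empty, and every auxiliary spin is in $|0\rangle$.
Let $\Phi$ be its cyclic vector.

The twisted phases are the elements $\zeta\in\cU^1$. On $\ell^2(\cU^1)\otimes\mathcal F$ define
\[
Z_e|\zeta\rangle=e^{2\pi i\zeta_e}|\zeta\rangle,\qquad T(\zeta')|\zeta\rangle=|\zeta+\zeta'\rangle,\qquad
T_e:=T(M^{-1}1_e).
\]
Let $\cB$ be the $C^*$-algebra generated by the $Z_e$, the $T_e$, the fermions and the auxiliary spins.
For a finitely supported integer function $k$, write $Z^k=\prod_eZ_e^{k_e}$. Since $M\zeta\equiv0$,
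\begin{equation}
\label{ZM}
Z^{M^Tk}=1.
\end{equation}
The flux through a square $s$ is measured by $B_s:=Z^{\nabla^T1_s}$.
The group $\cU^0$ acts by the gauge transformations
\[
G(\eta):=T(\nabla\eta)\exp\Bigl[2\pi i\sum_{x\in\LL}\eta_x\rho_x\Bigr]\in\cB,
\]
which are generated by
\begin{equation}
\label{Gauss}
G_v:=G(M^{-1}1_v)=\prod_eT_e^{(\nabla1_v)_e}\,\exp\Bigl[2\pi i\sum_{x\in\LL}M^{-1}(x,v)\rho_x\Bigr].
\end{equation}

For $x,y\in\LL$ choose a shortest path in $\Sigma_0$ from $y$ to $x$, reversed when $x$ and $y$ are exchanged.
Let $U_{xy}$ be the product of the $Z_e^{\pm1}$ along it, with the sign given by the orientation.
The twisted hopping terms $c_{x,\alpha}^*U_{xy}c_{y,\alpha'}$ commute with all $G(\eta)$ and $B_s$. So do the operators
\[
h_x:=\sum_{\alpha=1}^{n_0}\bigl(b_{x,\alpha}^*b_{x,\alpha}+\tilde b_{x,\alpha}\tilde b_{x,\alpha}^*\bigr),
\]
where
\[
b_x:=\sum_yP^\perp(x,y)U_{xy}c_y,\qquad \tilde b_x:=\sum_yP(x,y)U_{xy}c_y.
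\]
Let $\{h_\iota\}$ be the family of all the positive operators
\begin{equation}
\label{terms}
(B_s-1)^*(B_s-1),\qquad h_x,\qquad (G_v-1)^*(G_v-1),\qquad 1-|0\rangle\langle0|,
\end{equation}
the last one being taken for each auxiliary spin.

\begin{prop}
\label{prop:gap}
There is a state $\omega_0$ on $\cB$, invariant under the phase rotations $c_x\mapsto e^{i\phi}c_x$,
such that $\omega_0(h_\iota)=0$ for all $\iota$ and, with $\Delta=4/m^2$,
\begin{equation}
\label{gapB}
\sum_\iota\omega_0(X^*h_\iota X)\ge\Delta\bigl(\omega_0(X^*X)-|\omega_0(X)|^2\bigr)\qquad\text{for all}\ X\in\cB.
\end{equation}
\end{prop}

\begin{proof}
The auxiliary spins form a separate tensor factor with gap $1$, and we omit them.
The vectors $G(\eta)(|\zeta=0\rangle\otimes\Phi)$, $\eta\in\cU^0$, are orthonormal by Lemma~\ref{lem:algebra}(ii).
They are fixed by the $B_s$ and by the phase rotations, and they are annihilated by the $h_x$.
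Their normalized sums over a F{\o}lner sequence of $\cU^0$ are asymptotically fixed by each $G(\eta)$.
Let $\omega_0$ be a weak$^*$ limit point of the corresponding states, and let $\Omega_0$ be its GNS vector.
Then $B_s\Omega_0=G(\eta)\Omega_0=\Omega_0$ and $h_x\Omega_0=0$.
We estimate the three kinds of terms in turn, as quadratic forms on the GNS space.

The space is spanned by the vectors $T(\zeta)Z^kO\Omega_0$, where $O$ lies in the fermion algebra.
Such a vector is an eigenvector of $B_s$ with eigenvalue $\exp[2\pi i(\nabla\zeta)_s]$.
Let $P_1$ project onto the subspace where all $B_s=1$. Lemma~\ref{lem:algebra}(i) gives
\begin{equation}
\label{step1}
\sum_s(B_s-1)^*(B_s-1)\ge\Delta(1-P_1).
\end{equation}

If $\nabla\zeta\equiv0$, then by Lemma~\ref{lem:algebra}(ii) the operator $T(\zeta)$ is some $G(\eta)$ times an element of the fermion algebra.
We can move $G(\eta)$ to the right, where it fixes $\Omega_0$. Hence the range of $P_1$ is spanned by the vectors $Z^kO\Omega_0$.
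On this subspace the twist can be transformed away. Indeed, $U_{xy}=U_{x0}U_{0y}$ there, and the operators
$\tilde c_x:=U_{0x}c_x$ obey the canonical anticommutation relations, commute with the $Z_e$, and satisfy
\begin{equation}
\label{untwist}
c_{x,\alpha}^*U_{xy}c_{y,\alpha'}=\tilde c_{x,\alpha}^*\tilde c_{y,\alpha'}.
\end{equation}
Let $P_2$ project onto the closed span of the vectors $Z^k\Omega_0$. Each vector in its range
is a filled band for the fermions $\tilde c$. So the range of $P_1$ is the tensor product of the range of $P_2$ with the
Fock space of particles and holes, and $\sum_xh_x$ counts the particles and holes.
Since $h_x\ge0$ commutes with $P_1$, we get
\begin{equation}
\label{step2}
\sum_xh_x\ge P_1-P_2.
\end{equation}

Finally, $G_vZ^k\Omega_0=e^{-2\pi iw_v}Z^k\Omega_0$ with $w=(M^T)^{-1}\nabla^Tk$.
In particular $G_v$ commutes with $P_2$. If $w$ is integer valued, Lemma~\ref{lem:algebra}(iii) and (\ref{ZM}) show that
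$Z^k\Omega_0=\Omega_0$. By Lemma~\ref{lem:algebra}(i),
\begin{equation}
\label{step3}
\sum_v(G_v-1)^*(G_v-1)\ge\Delta\bigl(P_2-|\Omega_0\rangle\langle\Omega_0|\bigr).
\end{equation}
The sum of (\ref{step1}), (\ref{step2}) and (\ref{step3}) yields (\ref{gapB}).
\end{proof}

\section{Reduction to Finite Spins}
\label{sec:Finite}

The algebra $\cB$ is not yet that of a lattice system of the kind considered in Sec.~\ref{sec:Model}.
We now put on each edge $e$ of $\Sigma$ a spin with basis $|a_e\rangle$, where $a_e\in\ze$ and $|a_e|\le m$.
From here on, $\cA$ is the algebra of these spins, the fermions and the auxiliary spins.
We assign each edge to its initial vertex. By (S1), the dimension per site is bounded.

Label the basis of $\ell^2(L^1)$ either by $z\in L^1$ or by the digits $a=Mz$.
Let $\mathcal K_D$ be the subspace where $\Vert a\Vert_\infty\le D$. The algebra $\cA$ acts faithfully on $\mathcal K_m\otimes\mathcal F$.
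By (S2), for each fixed $D$ the multiplication operators $z_e=(M^{-1}a)_e$ on $\mathcal K_D$ form a localized family.

Choose a smooth function $f\ge0$, supported in $[-\frac34,\frac34]$ and equal to $1$ on $[-\frac14,\frac14]$, with
$\sum_{l\in\ze}f(y+l)^2=1$ for all $y\in\re$. Define
\begin{equation}
\label{W}
W|\zeta\rangle:=\sum_{z\in L^1,\ z\equiv\zeta}\ \prod_ef(z_e)\,|z\rangle.
\end{equation}
The sum is finite, and $W$ is an isometry. Its range lies in $\mathcal K_m$, since $\Vert z\Vert_\infty\le1$ in each nonzero term.
We let $W$ act trivially on $\mathcal F$, and put $\cE(A):=W^*AW$ for $A\in\cA$.

Let $\cL$ be the $C^*$-algebra of those elements of $\cA$ which commute with $WW^*$.
On $\cL$ the map $\cE$ is a $*$-homomorphism. We say that $Y\in\cL$ \emph{realizes} $\cE(Y)$.
The fermions and the auxiliary spins realize themselves.

\begin{prop}
\label{prop:code}
\begin{itemize}
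\item[(i)] $\cE(\cA)\subset\cB$.
\item[(ii)] There is a localized family $p_e\ge0$ with $p_eW=0$ such that, for each local observable $A$,
\begin{equation}
\label{leak}
\sum_e\cE(A^*p_eA)\ge\cE(A^*A)-\cE(A)^*\cE(A),
\end{equation}
where the sum converges in norm.
\item[(iii)] The $Z_e$ and the $T_e$ are realized by localized families of contractions which act only on the spins $a$.
\end{itemize}
\end{prop}

\begin{proof}
(i) It suffices to consider operators $A|a\rangle=g(a)|a+u\rangle$, where $u$ is finitely supported and $g$ depends on finitely many digits.
Extend $g$ continuously to real arguments and put $\delta=M^{-1}u$. Then $\cE(A)|\zeta\rangle=F(\zeta)|\zeta+\delta\rangle$ with
\[
F(\zeta)=\sum_{z\equiv\zeta}g(Mz)\prod_ef(z_e)f(z_e+\delta_e).
\]
As $M$ has finite range, $g(Mz)$ involves finitely many $z_e$. Each of the other edges contributes the factor
$\sum_lf(\zeta_e+l)f(\zeta_e+l+\delta_e)=1+O(|\delta_e|)$, and $\delta$ is summable.
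Thus $F$ is a uniform limit of continuous functions of finitely many $\zeta_e$, and belongs to the $C^*$-algebra generated by the $Z_e$.

(ii) The span of the lifts $z$ of a given $\zeta$ is the restricted tensor product of the spaces $\ell^2(\zeta_e+\ze)$, and
$W|\zeta\rangle$ is the product of the unit vectors $F_e:=f|_{\zeta_e+\ze}$.
Let $\Pi_e$ project onto $F_e$ in the factor $e$. That is,
\[
\Pi_e|z\rangle=\sum_{l=-1}^1f(z_e)f(z_e+l)\,|z+l1_e\rangle.
\]
These are commuting projections on $\ell^2(L^1)$ whose product is $WW^*$. Hence
\begin{equation}
\label{commproj}
\sum_e(1-\Pi_e)\ge1-WW^*.
\end{equation}
Let $p_e$ be the compression of $1-\Pi_e$ to $\mathcal K_m$. The move $z\mapsto z+l1_e$ changes the digits by $lM1_e$,
which is supported near $e$, and its amplitude is a Lipschitz function of $z_e$. So the $p_e$ are localized.
Since $p_eW=0$, we have $\Vert p_eAW\Vert\le\Vert[p_e,A]\Vert$, which is summable.
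The range of $AW$ lies in $\mathcal K_m\otimes\mathcal F$, so (\ref{leak}) follows from (\ref{commproj}).

(iii) The operator $e^{2\pi iz_e}$ realizes $Z_e$. Fix an edge $e_0$ and let $\delta=M^{-1}1_{e_0}$.
In the factor $e$, consider the unit vector $F'_e:=f(\cdot+\delta_e)|_{\zeta_e+\ze}$.
Let $\Pi'_e$ project onto $F_e+F_e'$, whose norm is at least $\sqrt2$. The product of reflections
\[
R_e:=(1-2\Pi_e')(1-2\Pi_e)
\]
maps $F_e$ to $F_e'$, and $\Vert R_e-1\Vert\le C|\delta_e|$. The $R_e$ commute, so their product converges in norm.
Let $S$ raise the digit $a_{e_0}$ by one, that is, $S|z\rangle=|z+\delta\rangle$. The unitary $Y:=S\prod_eR_e$ satisfies
\[
YW|\zeta\rangle=\sum_{z\equiv\zeta}\prod_ef(z_e+\delta_e)|z+\delta\rangle=WT_{e_0}|\zeta\rangle.
\]
Then also $Y^*W=WT_{e_0}^*$. Both identities hold for the compression $\hat T_{e_0}$ of $Y$ to $\mathcal K_m$ as well.

It remains to see that these compressions are localized.
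The operator $R_e$ shifts $z_e$ by a bounded integer, with amplitudes which are uniformly Lipschitz in $z_e$, and it does not change the other
coordinates of $z$. Hence every partial product of $Y$ maps $\mathcal K_m$ into $\mathcal K_D$, for a constant $D$.
We may therefore compress each factor to $\mathcal K_D$ first.
As in (ii), the compressed $R_e$ are contractions which are localized at $e$, with constants independent of $e_0$.
Dropping the factors with $\dist(e,e_0)>r$ causes an exponentially small error in $r$.
So does replacing each of the $O(r^d)$ remaining factors by a contraction supported within distance $r$ of its edge.
The result is supported within distance $2r+1$ of $e_0$, and compression to $\mathcal K_m$ does not enlarge supports.
\end{proof}

The rotations $R_e$ do the work of the carries. Their distance from the identity decays exponentially,
whereas an ordinary carry has norm one however far it travels.
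It follows from (iii), (\ref{Gauss}) and the decay of $P$ that the operators (\ref{terms}) are realized by a localized family of positive even observables.

\section{Attaching the Charge}
\label{sec:Charge}

We now specify the auxiliary spins. Each edge of $\Sigma$ carries a qubit, which allows us to take a smooth logarithm of $T_e$.
Let $\varpi(y)$, $y\in[0,1]$, be a smooth path of rank-one projections on $\co^2$, equal to $|1\rangle\langle1|$ on $[0,\frac13]$ and to
$|0\rangle\langle0|$ on $[\frac23,1]$. Let $\nu$ be a smooth real function which is $-1$ near $0$, is $1$ near $1$, and vanishes on $[\frac13,\frac23]$.
Put
\[
\Lambda(e^{2\pi iy}):=y-\varpi(y)-\nu(y)|1\rangle\langle1|.
\]
This equals $y$ near $y=0$ and $y-1$ near $y=1$, so it is a smooth Hermitian function on the unit circle.
On each of the three subintervals one checks directly that
\begin{equation}
\label{log}
e^{2\pi i\Lambda(\tau)}|0\rangle=\tau|0\rangle.
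\end{equation}
Let $E_e:=\Lambda(T_e)$, where the matrix acts on the qubit of $e$, and put
\begin{equation}
\label{N}
N_v:=\sum_e(\nabla1_v)_eE_e+\sum_{x\in\LL}M^{-1}(x,v)\rho_x.
\end{equation}
All the $E_e$, $\rho_x$ and $N_v$ commute, and $\Vert N_v\Vert\le N_0$ for some constant $N_0$.

Insert the powers of $\hat T_e$ and $\hat T_e^*$ into the Fourier series of $\Lambda$.
This gives Hermitian realizations $\hat E_e$ of $E_e$. They are localized, because
$\Vert Y^l-Y'^l\Vert\le l\Vert Y-Y'\Vert$ for contractions. Define $\hat N_v$ by (\ref{N}) with $\hat E_e$ in place of $E_e$.
Property (S3) gives $\nabla t=0$ and $M^{-1}t=\chi$ on $\LL$. Hence, for local $A$,
\begin{equation}
\label{total}
\sum_vt_v[\hat N_v,A]=\chi\sum_{x\in\LL}[\rho_x,A],
\end{equation}
where all the sums converge absolutely.

Each vertex $v$ with $t_v\ne0$ carries one more auxiliary spin, with basis $|l\rangle$, where $l\in\ze$ and $|l|\le N_0\Vert t\Vert_\infty$.
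Let $Q_v|l\rangle=l|l\rangle$. \emph{The charge $Q_x$ of the site $x\in\LL$ is the sum of the $Q_v$ over the vertices located at $x$.}
Nothing else is charged. By (S3), all these vertices lie in $\LL$.

We copy $t_vN_v$ into this spin. Take a smooth function $u_v$ from $\re$ to its unitary group, equal to $1$ outside a compact set,
with $u_v(l)|0\rangle=|t_vl\rangle$ for all integers $|l|\le N_0$. We let $u_v$ depend only on the value $t_v$.
The unitaries $C_v:=u_v(N_v)$ commute with each other.
They are realized by the even unitaries $\hat C_v:=u_v(\hat N_v)$, which are localized, as one sees from the Fourier transform of $u_v-1$.
Define
\[
\beta(X):=\lim_{l\to\infty}C_{v_1}\cdots C_{v_l}\,X\,C_{v_l}^*\cdots C_{v_1}^*.
\]

\begin{lem}
\label{lem:beta}
The map $\beta$ is an automorphism of $\cB$. It commutes with the phase rotations of the fermions, and fixes all $E_e$ and $\rho_x$.
If the $X_i$ have localized realizations, so do the $\beta(X_i)$, and positivity, parity and norm bounds are retained.
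\end{lem}

\begin{proof}
Let $Y$ realize $X$ and be localized at $x$. Enumerate the vertices by increasing distance from $x$, and put
$Y_l:=\hat C_{v_1}\cdots\hat C_{v_l}Y\hat C_{v_l}^*\cdots\hat C_{v_1}^*$.
Then $\Vert Y_l-Y_{l-1}\Vert=\Vert[\hat C_{v_l},Y]\Vert$ is exponentially small in $\dist(v_l,x)$.
Thus $Y_l$ converges to a realization of $\beta(X)$.
Stopping at distance $r$ and truncating the $O(r^d)$ factors at radius $r$ shows that the limit is localized.
This applies to the generators of $\cB$, and also with $C_v^*$ in place of $C_v$, which gives the inverse.
The order of the vertices does not matter for $\beta$, since the $C_v$ commute.
The remaining claims hold because each $C_v$ is invariant under the phase rotations and commutes with all $E_e$ and $\rho_x$.
\end{proof}

Our state is
\begin{equation}
\label{psi}
\psi:=\omega_0\circ\beta^{-1}\circ\cE .
\end{equation}
It is invariant under the phase rotations of the fermions, and in particular it is even.
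Let $\cH$ be its GNS space and $\Omega$ the cyclic vector. Since $\cE$ maps $\cL$ homomorphically onto $\cB$,
we may identify the closure of $\cL\Omega$ with the GNS space of $\omega_0$. Then $\Omega=\Omega_0$, and
\begin{equation}
\label{acts}
\text{an element $Y\in\cL$ acts on this subspace as }\ \beta^{-1}(\cE(Y)).
\end{equation}
Inside it, let $\cS$ be the closed span of the vectors $X\Omega_0$, where $X$ is a polynomial in the twisted hopping terms
$c_{x,\alpha}^*U_{xy}c_{y,\alpha'}$. On $\cS$ one has $B_s=G_v=1$, and all the auxiliary spins of $\omega_0$ are in the state $|0\rangle$.

\begin{lem}
\label{lem:sym}
The observables $Q_v-t_v\hat N_v$ vanish on $\cS$. The state $\psi$ is invariant under $\gamma_s$,
and the unitaries $A\Omega\mapsto\gamma_s(A)\Omega$ act as the identity on $\cS$.
\end{lem}

\begin{proof}
Let $\Psi\in\cS$. By (\ref{Gauss}), (\ref{log}) and (\ref{N}), $e^{2\pi iN_v}\Psi=G_v\Psi=\Psi$.
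So $\Psi$ is a sum of eigenvectors of $N_v$ with integer eigenvalues, in each of which the spin at $v$ is in $|0\rangle$.
On such a vector $C_v^*Q_vC_v=t_vN_v$, by the choice of $u_v$.
Since $\beta^{-1}(Q_v-t_vN_v)=C_v^*Q_vC_v-t_vN_v$, the first claim follows from (\ref{acts}).

Let $\Psi=X\Omega_0$, with $X$ a polynomial as above, and let $A$ be local. The first claim and (\ref{total}) give
\[
\sum_v\langle\Psi,[Q_v,A]\Omega\rangle=\chi\sum_x\langle\Psi,[\rho_x,A]\Omega\rangle.
\]
The right-hand side vanishes. Indeed, the functional $\langle\Psi,A\Omega\rangle=\omega_0(X^*\beta^{-1}(\cE(A)))$ of $A$ is invariant under the phase rotations.
As $\gamma_s$ preserves the set of local observables, we conclude that $\langle\Psi,\gamma_s(A)\Omega\rangle=\langle\Psi,A\Omega\rangle$.
For $\Psi=\Omega$ this is the invariance of $\psi$, and for general $\Psi$ it is the last claim.
\end{proof}

\begin{prop}
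\label{prop:system}
There is a Hamiltonian $H$ which makes $\psi$, with the charges $Q_x$, a gapped system with $\Delta=4/m^2$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:beta}, the $\beta(h_\iota)$ have positive, even, localized realizations $\hat h_\iota$. Put
\[
H':=\sum_\iota\hat h_\iota+\sum_ep_e.
\]
There are boundedly many terms per site. Each is positive and has zero expectation, so it annihilates $\Omega$.
Let $A$ be local, and $X=\beta^{-1}(\cE(A))$. As $\hat h_\iota\ge0$ commutes with $WW^*$, we have
$\hat h_\iota\ge W\beta(h_\iota)W^*$, and hence $\psi(A^*\hat h_\iota A)\ge\omega_0(X^*h_\iota X)$.
Together with (\ref{gapB}) and (\ref{leak}), this gives
\begin{align*}
\psi(A^*[H',A])&=\sum_\iota\psi(A^*\hat h_\iota A)+\sum_e\psi(A^*p_eA)\\
&\ge\Delta\bigl(\omega_0(X^*X)-|\psi(A)|^2\bigr)+\bigl(\psi(A^*A)-\omega_0(X^*X)\bigr).
\end{align*}
The last bracket is nonnegative and $\Delta\le1$, so (\ref{gap}) holds for $H'$.
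Since $\psi$ is invariant, it holds for each $\gamma_s(H')$ too. Let $H$ be the termwise average of $\gamma_s(H')$ over $s\in[0,2\pi]$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:film}}
\label{sec:proofmain}

We show that the gapped system of Proposition~\ref{prop:system} has
\begin{equation}
\label{result}
\sigma_n=\chi^{n+1}\Ch_n(P).
\end{equation}
We construct a solution which preserves $\psi$ by applying (\ref{action}) to $\bq^0$ in two steps.

The first step moves the charge onto the fermions. For a vertex $v$ located at $x\in\LL$, write $\ep_v=\ep_x$.
For an edge $e$, write $t_e$ for the common value of $t$ at its ends. Consider the chain of degree two
\[
K_0:=i\sum_et_e\hat E_e\,\ep_{e^-}\ep_{e^+}+i\sum_v\sum_{x\in\LL}t_vM^{-1}(x,v)\rho_x\,\ep_x\ep_v .
\]
It is invariant, because it does not act on the charged spins.
From $\partial(\ep_x\ep_y)=\ep_y-\ep_x$, (\ref{N}) and (S3), we get
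\[
\partial K_0=i\sum_vt_v\hat N_v\ep_v-i\chi\sum_x\rho_x\ep_x .
\]
The solution $\bq^1:=K_0\cdot\bq^0$ has its coefficients in $\cL$.
The elements $Q_v$, $E_e$ and $\rho_x$ of $\cB$ commute, so $\cE$ annihilates all the commutators in (\ref{action}). Thus
\[
\cE(\bq^1)=i\sum_v(Q_v-t_vN_v)\ep_v+i\chi\sum_x\rho_x\ep_x .
\]
For a one-particle operator $k$ with summable kernel, put
\[
\Gamma(k):=\sum_{x,y}c_x^*\,k(x,y)\,U_{xy}\,c_y\in\cB .
\]
These operators leave $\cS$ invariant. By (\ref{acts}) and Lemma~\ref{lem:sym}, so do the coefficients of $\bq^1$, and
\begin{equation}
\label{q1}
\bq^1\big|_{\cS}=\Gamma(i\chi\xi_0)\big|_{\cS}.
\end{equation}

The second step copies the one-particle construction. Take the chains $k_1,\ldots,k_{n+1}$ of Lemma~\ref{lem:free}.
The operator $\beta(c_{x,\alpha}^*U_{xy}c_{y,\alpha'})$ is a product of $\Vert x-y\Vert_1+2$ factors.
By Lemma~\ref{lem:beta}, they are realized by contractions from a localized family, attached to the sites of the path.
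Sum these products against the rapidly decaying kernels of $k_l$ and take anti-Hermitian parts.
This gives a chain which realizes $\beta(\Gamma(k_l))$, and so acts on $\cS$ as $\Gamma(k_l)$.
Let $K_l$ be its average over $\gamma_s$. It is an invariant chain, and by Lemma~\ref{lem:sym} it still acts on $\cS$ as $\Gamma(k_l)$.
Hence
\[
\bq:=K_{n+1}\cdot(\cdots(K_1\cdot\bq^1))
\]
is a solution, and its coefficients leave $\cS$ invariant.

By (\ref{untwist}), $\Gamma(k)$ acts on $\cS$ as the second quantization of $k$ with the fermions $\tilde c$.
Thus $k\mapsto\Gamma(k)|_\cS$ preserves commutators. Now (\ref{action}) and (\ref{q1}) give
\[
\bq\big|_\cS=\Gamma(\bp)\big|_\cS,
\]
with $\bp$ as in Lemma~\ref{lem:free}. The vector $\Omega\in\cS$ is a filled band for $\tilde c$.
So $\Gamma(k)\Omega=\Tr(Pk)\,\Omega$ whenever $k$ commutes with $P$, as the coefficients of $\bp$ do.
It follows that $\bq$ preserves $\psi$, and that
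\begin{equation}
\label{coeff}
\psi(q_n)=\Tr(Pp_n)
\end{equation}
coefficient by coefficient. Also $\tr\langle q_n\rangle=0$ by (\ref{notrace}).
Equations (\ref{sigma}) and (\ref{freevalue}) now yield (\ref{result}).

Given $\sigma\in\re$, put $\chi=|\sigma|^{1/(n+1)}$ and choose $P$ with $\Ch_n(P)=\pm1$ so that $\chi^{n+1}\Ch_n(P)=\sigma$.
Proposition~\ref{prop:stack} supplies a stack with this parameter in both situations. This proves Theorems~\ref{thm:main} and \ref{thm:film}. \qed

\begin{rem}
\label{rem:convention}
By (\ref{coeff}), the scalar chain $(\psi-\tr)(q_n)$ equals $\chi^{n+1}$ times that of the band insulator, up to a term of the form $\partial g$.
So the factor $\chi^{n+1}$ in (\ref{result}) does not depend on the normalization of $\sigma_n$, or on our use of step functions instead of cones.
\end{rem}

\appendix

\section{Proof of Lemma~\ref{lem:count}}
\label{app:count}

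We let the marked points move with bounded velocities as $j$ grows, and merge in pairs when $j$ reaches a power of two.
The velocities are chosen so that the planes of different generations seldom coincide.

Fix a power of two $B\ge2d$. Put $o_\mu(k)=1$ for even $k$ and $o_\mu(k)=\mu$ for odd $k$.
Write $j\ge1$ as $j=2^k+s$ with $0\le s<2^k$. Let $S_j^\mu$ consist of the points
\begin{equation}
\label{marked}
2^k\bigl(Bl+o_\mu(k)\bigr)+s\,v_\mu,\qquad v_\mu:=2o_\mu(k+1)-o_\mu(k)-B\bigl(l-2\lfloor l/2\rfloor\bigr),
\end{equation}
where $l\in\ze$. Note that $|v_\mu|\le2B$. At $s=2^k$ the expression (\ref{marked}) would equal
$2^{k+1}(B\lfloor l/2\rfloor+o_\mu(k+1))$, which is a point of $S^\mu_{2^{k+1}}$.
Hence each point of $S_j^\mu$ is within distance $2B$ of $S^\mu_{j+1}$. The same holds for $S_0^\mu=\ze$, since $S_1^\mu=B\ze+1$.

Fix a site $x$, and suppose that $x\in\Sigma_j$ with $j\ge1$. Since $d-2\ge2$, two coordinates $x^{(\mu)},x^{(\nu)}$ with $\mu\ne\nu$
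have the form (\ref{marked}). There are boundedly many possibilities for $(\mu,\nu,v_\mu,v_\nu)$.
We fix one of them and count the possible values of $j$.

Eliminating $s$, we find
\[
v_\nu x^{(\mu)}-v_\mu x^{(\nu)}=2^kw,
\]
where the integer $w$ is congruent modulo $B$ to
\[
2\bigl(o_\nu(k+1)o_\mu(k)-o_\mu(k+1)o_\nu(k)\bigr)=\pm2(\nu-\mu).
\]
As $0<2|\nu-\mu|<B$, the integer $w$ is not divisible by $B$.
So $v_\nu x^{(\mu)}-v_\mu x^{(\nu)}$ is a fixed nonzero integer whose $2$-adic valuation lies in $[k,k+\log_2B)$.
This leaves at most $\log_2B$ values of $k$. Moreover, one of the two velocities is nonzero, say $v_\mu$.
For a given $k$, the number $sv_\mu$ is congruent to $x^{(\mu)}$ modulo $2^k$, which leaves at most $|v_\mu|\le2B$ values of $s$ in $[0,2^k)$.
The number of $j$ is therefore bounded independently of $x$. \qed

\section{Proof of Proposition~\ref{prop:indep}}
\label{app:indep}

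We follow \cite{KS2}, where an energy filter of Hastings and Kitaev \cite{Kitaev} is used.
Let $\mathbb E_X$ be the trace-preserving conditional expectation onto the observables supported in $X$. Put
\[
\Vert A\Vert_{x,p}:=\Vert A\Vert+\sup_r(1+r)^p\Vert A-\mathbb E_{B_r(x)}A\Vert,
\]
where $B_r(x)$ is a ball. The dynamics $\tau_s$ of $H$ satisfies the Lieb--Robinson bound
$\Vert\tau_s(A)\Vert_{x,p}\le b_p(|s|)\Vert A\Vert_{x,p}$, where $b_p$ grows at most polynomially and does not depend on $x$
\cite[Sec.~2]{BTW}.

Take a real Schwartz function $g$ with integral $1$ whose Fourier transform is supported in $(-\Delta,\Delta)$, and define
\[
\cJ(A):=\int ds\,g(s)\,\tau_s(A),\qquad \cI(A):=-\int ds\,g(s)\int_0^sds'\,\tau_{s'}(A).
\]
These maps are bounded in each of the above norms and commute with the charge symmetry. They satisfy
\begin{equation}
\label{filter}
A=\cJ(A)+\cI(i[H,A]),\qquad \sum_y[\cJ(H_y),A]=[H,A].
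\end{equation}
By the gap, $\cJ(A)\Omega=\psi(A)\Omega$. So $\cJ(A)$ preserves $\psi$ for every $A$.

Order $\ze^d$ lexicographically, put $\mathbb D_y:=\mathbb E_{\{x\ge y\}}-\mathbb E_{\{x>y\}}$, and let
\[
A^{(y)}:=\cJ(\mathbb D_yA)+\cI\bigl(i[\cJ(H_y),A]\bigr).
\]
If $A$ is a coefficient of a chain, these pieces are traceless and decay faster than any power of the distance from $y$ to its indices.
By (\ref{filter}), they sum to $A-\tr A$. They are invariant if $A$ is invariant, and they preserve $\psi$ if $A$ does, by the Jacobi identity.

Let $\bar y$ be the projection of $y$ to $\LL$, and put $hf:=\sum_y\ep_{\bar y}f^{(y)}$. Then
\begin{equation}
\label{exact}
\partial hf=f\qquad\text{for traceless chains $f$ with $\partial f=0$}.
\end{equation}
In degrees above one this follows from linearity. In degree one we need $\sum_xf_x^{(y)}=0$.
For the commutator term this is immediate from $\partial f=0$. For the other term, note that
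$\mathbb D_y=\mathbb E_{\{x\ge y\}}(1-\mathbb E_{\{x\ne y\}})$, and that for even $A$ the observable $(1-\mathbb E_{\{x\ne y\}})A$
is the average of $[A,u]u^*$ over the unitaries $u$ at the site $y$.

For existence, start with $q_0=i\sum_x\cJ(Q_x)\ep_x$. It satisfies $\partial q_0=\partial\bq^0$, because the dynamics conserves the charge.
If $q_0,\ldots,q_{l-1}$ have been found, the chain $f=\frac12\sum_{a+b=l-1}[q_a,q_b]$ is traceless and invariant, and it preserves $\psi$.
It obeys $\partial f=0$ by invariance and the Jacobi identity. Put $q_l=-hf$.

For uniqueness, take two solutions $\bq,\bq'$ which preserve $\psi$.
Subtracting the traces of all the coefficients changes neither (\ref{MC}) nor (\ref{sigma}), so we may assume that they are traceless.
If they agree below degree $2l+1$, then $\partial(q_l'-q_l)=0$.
With $K=h(q'_l-q_l)$, the solution $K\cdot\bq'$ agrees with $\bq$ up to degree $2l+1$, and it preserves $\psi$.
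The value (\ref{sigma}) is unchanged, because $\psi$ vanishes on commutators with $K$ and $\langle\cdot\rangle$ vanishes on the range of $\partial$.
After $n+1$ steps the two solutions coincide.

Finally let $n=1$. Let $\bar H_x$ be the sum of the $H_y$ with $\bar y=x$, and define an invariant chain of degree two by
\[
K_{xy}:=i\,\cI\bigl(i[\bar H_x,Q_y]-i[\bar H_y,Q_x]\bigr).
\]
By (\ref{filter}), the solution $K\cdot\bq^0$ begins with the above $q_0=\bq^0-\partial K$.
Its next component, $[K,\bq^0]-\frac12[K,\partial K]$, differs from $q_1$ by an element of the range of $\partial$, according to (\ref{exact}).
Since $\psi([K,q_0])=0$, we obtain $\sigma_1=-2\pi i\,\psi(\langle[K,\partial K]\rangle)$.

Let $J^{(\mu)}:=i[H,\sum_x\theta^{(\mu)}(x)Q_x]$ be the current across the $\mu$-th step, regarded as a sum of terms along the line.
The derivation $\sum_x\theta^{(\mu)}(x)(\partial K)_x$ is then $i\,\cI(J^{(\mu)})$.
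Expanding (\ref{pairing}) and using $\partial^2K=0$, we find $\langle[K,\partial K]\rangle=-[\cI(J^{(1)}),\cI(J^{(2)})]$.
Let $\mathcal R$ be the inverse of the GNS Hamiltonian on $\Omega^\perp$, extended by $\mathcal R\Omega=0$.
Up to a multiple of $\Omega$, one has $\cI(A)\Omega=-i\mathcal RA\Omega$. Therefore
\begin{equation}
\label{Kubo}
\frac{\sigma_1}{2\pi}=i\bigl\langle\Omega,\bigl(J^{(1)}\mathcal R^2J^{(2)}-J^{(2)}\mathcal R^2J^{(1)}\bigr)\Omega\bigr\rangle,
\end{equation}
where the double sum along the two lines converges absolutely. This is the infinite-volume form of the
conductance formula in \cite[Sec.~6]{Koma}. \qed

\end{document}
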